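\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lr}{\mathcal{L}_\rho}
\newcommand{\Lv}{\mathcal{L}_v}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}

\title[Synchronization of observers for barotropic gas transport]
{A short proof of observer synchronization for barotropic gas transport
using shifted fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giesselmann, Gugat and Kunkel proved that a Luenberger observer for the
one-dimensional barotropic Euler equations recovers a slow flow exponentially
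fast from distributed measurements of velocity, density or mass flow. We give a
short, self-contained proof of their theorem. First, we add small multiples of
primitives of the error to the fluxes, which moves part of the damping from the
nudged equation to the other one. Second, we conclude by one energy estimate,
which is the same for all three measurements. The argument applies to a single
pipe and to tree-shaped networks.
\end{abstract}

\maketitle

\section{Introduction}

An observer estimates the state of a physical system from partial measurements.
It is a copy of the model, started from a guess and driven by the mismatch
between its own prediction and the data \cite{Luenberger}. The basic question is
whether it synchronizes, i.e., whether its error tends to zero for long times.

Here the model describes barotropic flow in a pipe of length $\ell$,
\begin{equation}\label{eq:system}
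  \dt\rho+\dx m=0,\qquad \dt v+\dx h=-\gamma|v|v,\qquad 0<x<\ell .
\end{equation}
The state $u=(\rho,v)$ consists of density and velocity, $m=\rho v$ is the mass
flow, $h=\frac12v^2+P'(\rho)$ is the specific enthalpy, $P$ is the pressure
potential and $\gamma\ge0$ is the friction coefficient. Giesselmann, Gugat and
Kunkel \cite[Theorem~4.2]{GGK} showed that measuring any one of $v$, $\rho$, $m$
along the pipe gives exponential synchronization, if the velocities are small
and the true state varies slowly in time.

The difficulty is that the measurement damps only one component of the error.
The proof in \cite{GGK} starts from the relative energy of Dafermos
\cite{Dafermos}, in the form used by Egger and Giesselmann \cite{EG}. It then
constructs two auxiliary functionals from the time histories of the solutions,
one for measurements of $v$ or $m$ and one for measurements of $\rho$. Their
derivatives are estimated term by term and balanced against the derivative of
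the relative energy. This is carried out for $v$ and outlined for $\rho$ and
$m$. Such corrections of the energy come from the theory of damped waves, see
\cite{Zuazua,EK} and also \cite{EKL}. The recent analysis of a discretized
observer by Chaumet and Giesselmann \cite{CG} follows the same route.

Our contribution is a proof in which no auxiliary functional has to be estimated
separately. Let $r$ and $w$ be the errors in density and velocity. Adding
$\delta\int_0^x r$ to the first flux and $\delta\int_x^\ell w$ to the second
preserves the boundary conditions and changes the damping coefficients of the two
error equations from $(\alpha,\beta)$ to $(\alpha-\delta,\beta+\delta)$. For a
small $\delta$ of the right sign, both are positive. The shifted fluxes are still
the gradient of an energy, so one integration by parts and the Cauchy--Schwarz
inequality give the theorem. The measured field only determines the sign of
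$\delta$.

The shift is a nonlinear, first-order version of the classical substitution
$\phi_t+\varepsilon\phi$ for a damped wave $\phi$, see \cite[Chapter~IV]{Temam}.
Related changes of variables for abstract linear systems are used by Trostorff
\cite{Trostorff} and Waurick \cite{Waurick}. Along solutions, the resulting
energy coincides with the modified energies of \cite{GGK}, see
Remark~\ref{rem:compare}. What becomes simpler is its construction and the proof
that it decays. No result of the cited works is used in our proofs.

Section~\ref{sec:setup} introduces the observers. In Section~\ref{sec:sync} we
prove the synchronization theorem and extend it to trees, which covers the results
of \cite{GGK} for star-shaped networks. Existence of solutions is a hypothesis of
these theorems. It is studied separately in \cite[Section~3]{GGK}, and we do not
revisit it.

\section{Setup and Luenberger observers}\label{sec:setup}

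The pressure law $p:(0,\infty)\to\mathbb{R}$ is smooth with $p'>0$, and
$\rho P''(\rho)=p'(\rho)$. The observer state $\hat u=(\hat\rho,\hat v)$, with
mass flow $\hat m$ and enthalpy $\hat h$, solves
\begin{equation}\label{eq:observer}
  \dt\hat\rho+\dx\hat m=\Lr,\qquad
  \dt\hat v+\dx\hat h=-\gamma|\hat v|\hat v+\Lv .
\end{equation}
For a nudging parameter $\mu>0$, the observer terms of \cite{GGK} are
\begin{align}
  \Lr&=0, & \Lv&=\mu(v-\hat v) &&\text{if $v$ is measured},\label{eq:Lv}\\
  \Lr&=\mu\,\frac{\tilde P(\rho)-\tilde P(\hat\rho)}{\tilde P'(\hat\rho)},
    & \Lv&=0 &&\text{if $\rho$ is measured},\label{eq:Lrho}\\
  \Lr&=0, & \Lv&=\mu(m-\hat m) &&\text{if $m$ is measured}.\label{eq:Lm}
\end{align}
Here $\tilde P'(s)=\sqrt{p'(s)}/(cs)$, with a reference sound speed $c>0$ that
cancels in \eqref{eq:Lrho}.

We fix density bounds $0<\underline\rho\le\bar\rho$ and call
$\ell,\gamma,\mu,p,\underline\rho,\bar\rho$ the \emph{data}. By compactness there
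are constants $0<\kappa\le K$, depending only on the data, such that
\begin{equation}\label{eq:kappa}
  s,\quad P''(s),\quad \mu,\quad \mu s,\quad
  \mu\,\frac{\tilde P'(s)}{\tilde P'(\hat s)}\ \in\ [\kappa,K]
  \qquad\text{for all } s,\hat s\in[\underline\rho,\bar\rho].
\end{equation}
The letter $C$ denotes further constants that depend only on the data. We write
$\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the scalar product and norm of $L^2$ in
space, for scalar and for vector-valued functions.

\section{Exponential synchronization}\label{sec:sync}

We consider two solutions with common boundary values,
\begin{equation}\label{eq:BC}
  \hat m(t,0)=m(t,0),\qquad \hat h(t,\ell)=h(t,\ell),\qquad 0\le t\le T,
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(A1)] \textbf{Regularity:} $u$ and $\hat u$ are Lipschitz continuous on
  $[0,T]\times[0,\ell]$ and satisfy \eqref{eq:system} and \eqref{eq:observer},
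  respectively, almost everywhere.
\item[(A2)] \textbf{Density bounds:}
  $\underline\rho\le\rho,\hat\rho\le\bar\rho$.
\item[(A3)] \textbf{Smallness:} $|v|,|\hat v|\le\bar v$ and
  $|\dt\rho|+|\dt v|\le C_t$ almost everywhere.
\end{itemize}

\begin{thm}[{\cite[Theorem~4.2]{GGK}}]\label{thm:main}
There are constants $\varepsilon,C_1,C_2>0$, depending only on the data, with the
following property. Let the observer terms be given by \eqref{eq:Lv},
\eqref{eq:Lrho} or \eqref{eq:Lm}, and let $u,\hat u$ satisfy \eqref{eq:BC} and
{\rm(A1)--(A3)} with $\bar v,C_t\le\varepsilon^2$. Then
\begin{equation}\label{eq:decay}
  \|\hat u(t)-u(t)\|\le C_1\,\mathrm{e}^{-C_2t}\,\|\hat u(0)-u(0)\|,
  \qquad 0\le t\le T.
\end{equation}
\end{thm}

\begin{remark}
The hypotheses of \cite{GGK} imply (A1)--(A3), because functions in
$C^0([0,T];W^{1,\infty})\cap W^{1,\infty}(0,T;L^\infty)$ are Lipschitz
continuous. No separate subsonic condition is needed, as $\bar v$ is small. The
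constants are independent of $T$ and of the Lipschitz constants of the solutions.
Neither $\mu$, $\gamma$ nor the initial density error has to be small.
\end{remark}

\subsection{Strategy of the proof: shifting the fluxes}

Let $0<\varepsilon\le1$ satisfy
\begin{equation}\label{eq:eps}
  2(1+\ell)\varepsilon\le\kappa ,
\end{equation}
and assume (A1)--(A3) with $\bar v,C_t\le\varepsilon^2$. One more upper bound on
$\varepsilon$ will be imposed at the end of the proof. Write
$z=(r,w)=\hat u-u$ for the error. The operators
\[
  Jr(x)=\int_0^x r\,dx',\qquad J^*w(x)=\int_x^\ell w\,dx'
\]
are adjoint by Fubini's theorem and have norm at most $\ell$ by the
Cauchy--Schwarz inequality. Put $\delta=\varepsilon$ if $\rho$ is measured and
$\delta=-\varepsilon$ otherwise, and define the \emph{shifted fluxes} $y=(a,b)$ by
\begin{equation}\label{eq:shift}
  a=\hat h-h+\delta J^*w,\qquad b=\hat m-m+\delta Jr .
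\end{equation}
The first lemma says that, in terms of these fluxes, both error equations are
damped.

\begin{lem}\label{lem:error}
The error satisfies
\begin{equation}\label{eq:error}
  \dt z+\dx(b,a)=-Dz+(0,g),\qquad |g|\le(\mu+2\gamma)\varepsilon^2|z|,
\end{equation}
where $D(t,x)$ is a diagonal matrix with diagonal entries in $[\varepsilon,K]$.
Moreover,
\begin{equation}\label{eq:Q}
  \|y-Qz\|\le(1+\ell)\varepsilon\|z\|,
\end{equation}
where $Q(t,x)$ is a diagonal matrix with diagonal entries in $[\kappa,K]$. In
particular, $\|y\|\le2K\|z\|$.
\end{lem}

\begin{proof}
With $q=\int_0^1P''(\rho+\theta r)\,d\theta$ we have
\[
  \hat h-h=qr+\tfrac12(v+\hat v)w,\qquad \hat m-m=\hat\rho w+vr .
\]
This gives \eqref{eq:Q} with $Q=\diag(q,\hat\rho)$. Subtracting
\eqref{eq:system} from \eqref{eq:observer} yields
\[
  \dt r+\dx(\hat m-m)=-\alpha r,\qquad \dt w+\dx(\hat h-h)=-\beta w+g
\]
with the following coefficients, where $g_0=\gamma(|v|v-|\hat v|\hat v)$
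satisfies $|g_0|\le2\gamma\varepsilon^2|w|$:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccc|c}
  \text{measured} & \alpha & \beta & g & \delta\\ \hline
  v    & 0 & \mu & g_0 & -\varepsilon\\
  \rho & \mu\int_0^1\tilde P'(\rho+\theta r)\,d\theta\,\big/\,\tilde P'(\hat\rho)
       & 0 & g_0 & \varepsilon\\
  m    & 0 & \mu\hat\rho & g_0-\mu vr & -\varepsilon
\end{array}
\]
Since $\dx Jr=r$ and $\dx J^*w=-w$, we obtain \eqref{eq:error} with
$D=\diag(\alpha-\delta,\beta+\delta)$. One of these entries is $\varepsilon$. By
\eqref{eq:kappa} and \eqref{eq:eps}, the other lies in
$[\kappa-\varepsilon,K]\subset[\varepsilon,K]$.
\end{proof}

The second lemma uses that $y$ is the gradient with respect to $z$ of
\begin{equation}\label{eq:E}
\begin{split}
  E&=\int_0^\ell\eta\,dx+\delta\ip{Jr}{w},\\
  \eta&=\tfrac12(\rho+r)w^2+vrw+P(\rho+r)-P(\rho)-P'(\rho)r .
\end{split}
\end{equation}
The function $\eta$ is the relative energy density of \cite{EG}.

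\begin{lem}\label{lem:energy}
The function $E(t)$ is Lipschitz continuous and satisfies
\[
  \tfrac{\kappa}{4}\|z\|^2\le E\le K\|z\|^2\quad\text{for all }t,\qquad
  E'\le\ip{y}{\dt z}+C\varepsilon^2\|z\|^2\quad\text{for a.e.\ }t.
\]
\end{lem}

\begin{proof}
By Taylor's formula, $\eta-vrw$ lies between $\frac\kappa2|z|^2$ and
$\frac K2|z|^2$. The two remaining terms of $E$ together have modulus at most
$(1+\ell)\varepsilon\|r\|\|w\|\le\frac\kappa4\|z\|^2$. This proves the first
claim. Regarding $\eta$ as a function of $(\rho,v,r,w)$, we find
\begin{align*}
  \partial_r\eta&=\hat h-h, &
  \partial_\rho\eta&=\tfrac12w^2+P'(\rho+r)-P'(\rho)-P''(\rho)r,\\
  \partial_w\eta&=\hat m-m, &
  \partial_v\eta&=rw .
\end{align*}
By (A1), $E$ is Lipschitz continuous and the chain rule applies under the
integral for a.e.\ $t$:
\[
  E'=\ip{y}{\dt z}
     +\int_0^\ell(\partial_\rho\eta\,\dt\rho+\partial_v\eta\,\dt v)\,dx .
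\]
Finally, $|\partial_\rho\eta|,|\partial_v\eta|\le C|z|^2$ and
$|\dt\rho|+|\dt v|\le\varepsilon^2$.
\end{proof}

\subsection{Proof for measurement of $v$, $\rho$ or $m$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:BC} and \eqref{eq:shift} we have $b(t,0)=0$ and $a(t,\ell)=0$. Hence
\begin{equation}\label{eq:parts}
  \ip{y}{\dx(b,a)}=\int_0^\ell\dx(ab)\,dx=0 .
\end{equation}
Inserting \eqref{eq:error} into Lemma~\ref{lem:energy} and using
$\|b\|\|g\|\le C\varepsilon^2\|z\|^2$, we get
\[
  E'\le-\ip{Qz}{Dz}+\|y-Qz\|\,\|Dz\|+C\varepsilon^2\|z\|^2 .
\]
We compare each term with the dissipation $d=\ip{z}{Dz}$. The bounds on the
diagonal matrices $Q$ and $D$ give
\[
  \ip{Qz}{Dz}\ge\kappa d,\qquad \|Dz\|^2\le Kd,\qquad \varepsilon\|z\|^2\le d .
\]
Together with \eqref{eq:Q}, this shows
\[
  E'\le-\big(\kappa-(1+\ell)\sqrt{K\varepsilon}-C\varepsilon\big)\,d .
\]
Fix $\varepsilon$ so small that the bracket is at least $\kappa/2$. Then
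\begin{equation}\label{eq:final}
  E'\le-\frac{\kappa\varepsilon}{2}\|z\|^2\le-\frac{\kappa\varepsilon}{2K}E .
\end{equation}
Integrating and using Lemma~\ref{lem:energy} once more, we obtain
\eqref{eq:decay} with $C_1=2\sqrt{K/\kappa}$ and $C_2=\kappa\varepsilon/(4K)$.
\end{proof}

\begin{remark}\label{rem:compare}
The auxiliary functionals of \cite{GGK} are
$\mathcal F_1=\ip{M-\hat M}{v-\hat v}$ and
$\mathcal F_2=\ip{N-\hat N}{\rho-\hat\rho}$, where $M$ and $N$ are built from the
initial data and from time integrals of $m$, $h$ and the friction. The equations
and \eqref{eq:BC} imply $M-\hat M=Jr$ if $\Lr=0$, and $N-\hat N=-J^*w$ if
$\Lv=0$. In the cases where they are used, $-\mathcal F_1$ and $\mathcal F_2$ are
therefore the same quadratic form $\ip{Jr}{w}$ of the present error.
\end{remark}

\subsection{Extension to tree-shaped networks}

Consider a finite tree whose edges $e\in\E$ are pipes $(0,\ell^e)$. Now
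$\ell=\sum_e\ell^e$ denotes the total length, and integrals and norms are taken
over all pipes. Nodes of degree one are boundary nodes, and all other nodes are
inner nodes. Let $\E(\nu)$ be the set of edges meeting the node $\nu$, and put
$s^e(\nu)=1$ if $e$ ends at $\nu$ and $s^e(\nu)=-1$ if it starts there. At each
inner node, both $u$ and $\hat u$ are subject to the coupling conditions
\begin{equation}\label{eq:coupling}
  \sum_{e\in\E(\nu)}s^e(\nu)\,m^e(\nu)=0,\qquad
  h^e(\nu)=h^f(\nu)\quad\text{for all } e,f\in\E(\nu).
\end{equation}

\begin{thm}\label{thm:tree}
Let $\varepsilon$ be the constant fixed in the proof of Theorem~\ref{thm:main},
for the total length $\ell$. Let $u,\hat u$ satisfy \eqref{eq:coupling} and, on
every pipe, {\rm(A1)--(A3)} with $\bar v,C_t\le\varepsilon^2$. Fix a boundary
node $\nu_*$ and suppose that $\hat m=m$ at all other boundary nodes.
\begin{itemize}
\item[(i)] If $\hat h=h$ at $\nu_*$, then \eqref{eq:decay} holds for each of the
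  observers \eqref{eq:Lv}--\eqref{eq:Lm}.
\item[(ii)] If $\hat m=m$ at $\nu_*$, then for the observers \eqref{eq:Lv} and
  \eqref{eq:Lm}
  \[
    \|\hat u(t)-u(t)\|^2\le C_1^2\,\mathrm{e}^{-C_2t}\|\hat u(0)-u(0)\|^2
      +C|\Delta M_0|^2,\qquad 0\le t\le T,
  \]
  where $\Delta M_0=\int(\rho-\hat\rho)(0,x)\,dx$ is the initial error in the
  total mass.
\end{itemize}
\end{thm}

\begin{remark}
For star-shaped networks, (i) contains \cite[Theorem~4.17]{GGK}, and (ii) implies
\cite[Theorem~4.15]{GGK} because $|\Delta M_0|^2\le\ell\bar\rho\,|\Delta M_0|$.
We state the result for trees since the proof is the same, and claim no priority
for this extension. For further work on observers on networks, see \cite{Kunkel}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Reversing a pipe and changing the sign of its velocities preserves all equations
and assumptions. We may therefore orient every edge towards $\nu_*$. Write
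$f\prec e$ if $f\ne e$ and the path from $f$ to $\nu_*$ runs through $e$, and set
\[
  (Jr)^e(x)=\int_0^x r^e+\sum_{f\prec e}\int_0^{\ell^f}r^f,\qquad
  (J^*w)^e(x)=\int_x^{\ell^e}w^e+\sum_{f\succ e}\int_0^{\ell^f}w^f .
\]
These are adjoint integral operators whose kernels take only the values $0$ and
$1$, so their norms are at most $\ell$. Also $\dx Jr=r$ and $\dx J^*w=-w$ on each
edge. Lemmas~\ref{lem:error} and~\ref{lem:energy} use no other properties of $J$,
so they remain valid.

At an inner node, $J^*w$ is continuous, and the value of $Jr$ on the unique
outgoing edge is the sum of its values on the incoming edges. Thus $b$ and $a$
satisfy \eqref{eq:coupling} in place of $m$ and $h$. Moreover, $Jr$ and hence $b$
vanish at all boundary nodes other than $\nu_*$. It follows that
\begin{equation}\label{eq:nodes}
  \int\dx(ab)\,dx=\sum_{\nu}\sum_{e\in\E(\nu)}s^e(\nu)\,a^e(\nu)\,b^e(\nu)
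  =a(\nu_*)\,b(\nu_*).
\end{equation}
In case (i) we have $a(\nu_*)=0$. So \eqref{eq:parts} holds, and the proof of
Theorem~\ref{thm:main} applies unchanged.

In case (ii), the first error equation, \eqref{eq:coupling} and the boundary
conditions show that $\int r\,dx=-\Delta M_0$ at all times. Let $\Pi$ be the
orthogonal projection onto functions with mean zero on the network. In
\eqref{eq:shift} and \eqref{eq:E}, replace $J$ by $J\Pi$ and $J^*$ by $\Pi J^*$.
These operators are again adjoint and of norm at most $\ell$, and
\eqref{eq:nodes} still holds. Now $b(\nu_*)=\delta\int\Pi r\,dx=0$, which gives
\eqref{eq:parts}. Since $\dx\Pi J^*w=-w$ and $\dx J\Pi r=r+\Delta M_0/\ell$, the
only change is an additional source $\delta\Delta M_0/\ell$ in the first
component of \eqref{eq:error}. We use $\|a\|\le2K\|z\|$ and Young's inequality to
obtain, in place of \eqref{eq:final},
\[
  E'\le-\frac{\kappa\varepsilon}{2}\|z\|^2
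       +\frac{2K\varepsilon}{\sqrt\ell}\,|\Delta M_0|\,\|z\|
    \le-\frac{\kappa\varepsilon}{4K}E
       +\frac{4K^2\varepsilon}{\kappa\ell}\,|\Delta M_0|^2 .
\]
Integration in time and Lemma~\ref{lem:energy} give (ii).
\end{proof}

\end{document}
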